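# Fitting Metrics and Ultrametrics with Maximum Agreements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given measured distances between $n$ points, many of which may be wrong, we seek a metric or an ultrametric that agrees with as many measurements as possible. Cohen-Addad, Fan, Lee and de Mesmay (FOCS 2022) ruled out constant-factor approximations for both problems under the Unique Games Conjecture. They noted that no non-trivial approximation algorithm was known for either. The trivial ratio is $O(n)$.

We give deterministic algorithms with ratio $4\log_2 n$ for ultrametrics and $\tilde O(n^{1/3})$ for metrics, with arbitrary weights. We also show that the two problems really differ. For metrics, every polylogarithmic ratio is NP-hard, and a ratio of $2^{\log^{1-\varepsilon}n}$ is impossible unless NP has quasi-polynomial time algorithms. This hardness depends on exact agreement: a relative tolerance of $\varepsilon$ permits an $O(\varepsilon^{-1}\log n)$ approximation. All of these results come from one lemma about heavy balls, the tool that Bateni, Dharangutte, Jayaram and Wang used for randomly corrupted distance oracles.

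## 1 Introduction

Distances obtained from experiments, annotators or learned models often violate the triangle inequality. One response is to keep the largest collection of measurements that can all be true at once. Duggal et al. [3] proposed this for chromosome conformation data and gave heuristics. Cohen-Addad, Fan, Lee and de Mesmay [2] studied its approximability, along with the version for ultrametrics, which represent hierarchical clusterings.

An instance is a set $\mathcal X$ of $n$ points, with a *length* $x(e)\ge0$ and a *weight* $w(e)\ge 0$ for each pair $e$. A missing measurement has weight zero. The instance is *unweighted* if every pair has weight one. We consider three objectives.

- **Max-Metric Violation Distance (Max-MVD):** find a metric $y$ maximizing the weight of the pairs with $y(e)=x(e)$.
- **Max-Ultrametric Violation Distance (Max-UMVD):** the same, with $y$ required to be an ultrametric.
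- **$\varepsilon$-tolerant Max-MVD:** find a metric $y$ maximizing the weight of the pairs with $y(e)\le x(e)\le(1+\varepsilon)y(e)$.

The first two problems are those of [2]. The third helps to explain the difference between them.

The lengths on any forest extend to an ultrametric, so a maximum-weight spanning tree gives ratio $n/2$. For metrics one can also keep all lengths in a range $[t,2t]$. This gives ratio $O(1+\log\Delta)$, where $\Delta$ is the aspect ratio of the positive lengths, but $\Delta$ can be exponentially large. Cohen-Addad et al. proved that no constant ratio is possible under the Unique Games Conjecture. They pointed out the large remaining gap, which leaves the following question.

> *Do Max-MVD and Max-UMVD have non-trivial approximation algorithms? In particular, is a polylogarithmic ratio possible?*

### 1.1 Contributions

Both problems have non-trivial approximation algorithms. A polylogarithmic ratio is possible for ultrametrics and, unless P = NP, impossible for metrics.

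**Ultrametrics.** Our first algorithm reduces the ratio from linear to logarithmic. It also handles general metrics when a small relative error is allowed.

**Theorem 1 (Logarithmic Upper Bounds).** *Weighted Max-UMVD has a deterministic polynomial-time $4\log_2 n$-approximation. For $\varepsilon\in(0,1]$, weighted $\varepsilon$-tolerant Max-MVD has a deterministic polynomial-time $O(\varepsilon^{-1}\log n)$-approximation.*

**General metrics.** For exact agreement we obtain a sublinear ratio with no dependence on $\Delta$.

**Theorem 2 (Metric Upper Bound).** *Weighted Max-MVD has a deterministic polynomial-time $O(n^{1/3}\log^{11}n)$-approximation.*

An almost polynomial loss is unavoidable.

**Theorem 3 (Metric Lower Bound).** *Even on unweighted instances, no polynomial-time algorithm approximates Max-MVD within*

1. *$(\log n)^c$, for any constant $c>0$, unless $\mathrm{P}=\mathrm{NP}$;*
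2. *$2^{\log^{1-\varepsilon}n}$, for any constant $\varepsilon\in(0,1)$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\operatorname{polylog}n})$;*
3. *$n^{\gamma}$, for some constant $\gamma>0$, if the Projection Games Conjecture holds and $\mathrm{P}\ne\mathrm{NP}$.*

We do not determine the exact thresholds. The best exponent for Max-MVD remains open, as does the range between super-constant and logarithmic for Max-UMVD.

**Techniques.** Bateni, Dharangutte, Jayaram and Wang [1] study metrics in which a random set of distances is corrupted. Their main tool is a *heavy ball*, whose radius is chosen so that it holds a prescribed number of points. A majority of such a ball, or a single good witness in it, determines a distance up to an error proportional to the radius. Their spanning tree analysis charges these errors to balls of sizes $2,4,8,\dots$

We apply this idea to the unknown optimal metric, with no randomness in the input. For any two points there is a level at which the heavy radius of one equals their distance, up to the heavy radius of the other (Lemma 6). There are only $\log n$ levels, however many length scales occur. Theorem 1 follows quickly.

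The same lemma shows that every metric solution contains a large union of simple bipartite pieces, which we call *cells* (Lemma 8). Theorem 2 searches for cells, and Theorem 3 hides a Label Cover instance in that search.

### 1.2 Other Related Work

Most work on metric repair minimizes the number of changed distances, beginning with Gilbert and Jain [4] and Fan, Raichel and Van Buskirk [5]. For that objective, [2] gives an $O(\log n)$ approximation for metrics and a constant one for ultrametrics, the latter improved by Charikar and Gao [6]. Recent papers treat kernelization [7], restricted graph classes [8] and Euclidean targets [9]. Approximations for minimization say nothing about our objective when the optimum keeps only a small fraction of the pairs. Random corruptions are studied further by Anand et al. [10].

Several other ingredients have earlier sources. Indexing scales by the number of points in a ball is familiar from metric embeddings [11, 12]. For ultrametrics, Lemma 6 is a form of the light-edge count in a heavy path decomposition [13]. Splitting the points and optimizing one side vertex by vertex is the method of Balcan and Blum for graph pricing [14]. Balancing three simple solutions to reach the exponent $1/3$ follows algorithms for Densest $k$-Subgraph [15] and Label Cover [16]. Completing a hard instance with very long pairs is an idea from [2].

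## 2 Preliminaries

As in [2], distinct points may be at distance zero. An ultrametric satisfies $y(u,v)\le\max\{y(u,z),y(z,v)\}$ for all $u,v,z$. Inputs are rational numbers written in binary, and $n\ge2$.

A set $F$ of pairs is *consistent* if some metric agrees with $x$ on $F$. Thus Max-MVD asks for a heaviest consistent set. The following two standard facts are proved in Appendix A.

**Fact 4.** *A set $F$ is consistent if and only if no cycle in $F$ has a pair longer than all its other pairs together. A metric agreeing with a consistent set can be computed in polynomial time.*

A *split* designates each point as either a *core* or a *leaf*.

**Fact 5.** *There is an explicit list $\mathcal S$ of fewer than $4n$ splits such that, for any distinct $u,v$, exactly a quarter of them make $u$ a core and $v$ a leaf.*

**Notation.** Logarithms are in base 2 unless indicated. We write $uv$ for the pair $\{u,v\}$, $w(F)$ for the weight of $F$, and $\mathsf{OPT}$ for the optimum of the problem under discussion. For a metric $y$, let $B(v,r)=\{z:y(v,z)\le r\}$. We fix

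$$\Lambda=4\log n\,(\log n+5),\qquad L=\lfloor 2\log n\rfloor+1 .$$

## 3 Ultrametric and Tolerant Agreement

This section proves Theorem 1. Say that $y$ *matches* $e$ if $y(e)\le x(e)\le(1+\varepsilon)y(e)$. For Max-UMVD we take $\varepsilon=0$.

The algorithm lets each point choose its most valuable length and realizes a quarter of the chosen weight. The analysis shows that an optimal solution can be charged to only logarithmically many lengths per point.

> **Algorithm 1: One length per point**
>
> 1. Let $G(v,t)$ be the set of pairs at $v$ with length in $[t,(1+\varepsilon)t]$. For each $v$, choose $t_v$ among the lengths of pairs at $v$ to maximize $g_v=w(G(v,t_v))$.
> 2. For each split in $\mathcal S$, set $s_v=t_v$ at leaves and $s_u=\min_e x(e)$ at cores. Define $y(u,v)=\max\{s_u,s_v\}$ for all $u\ne v$.
> 3. Return the $y$ that matches the most weight.

Note that $w(G(v,t))\le g_v$ for every real $t\ge0$, since $t$ can be raised to the shortest length in $G(v,t)$ without losing a pair.

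The next definition is that of [1], adjusted to allow ties.

**Definition 1 (Heavy radius).** Let $y$ be a metric and let $\ell\in\{1,\dots,\lfloor\log n\rfloor\}$. The *level-$\ell$ heavy radius* $r^\ell_v$ is the least $r\ge0$ with $|B(v,r)|\ge2^\ell$.

**Lemma 6 (Heavy radii determine distances).** *For every pair $uv$, with $d=y(u,v)$, there is a level $\ell$ such that*

$$|r^\ell_u-r^\ell_v|\le d\le r^\ell_u+r^\ell_v\qquad\text{and}\qquad\max\{r^\ell_u,r^\ell_v\}\le2d. \tag{1}$$

*If $y$ is an ultrametric, then also $d=\max\{r^\ell_u,r^\ell_v\}$.*

*Proof.* Let $U=B(u,d)\cup B(v,d)$. Since $2\le|U|\le n$, there is a level with $|U|/2<2^\ell\le|U|$. We drop the superscript $\ell$.

Both $B(u,2d)$ and $B(v,2d)$ contain $U$, so $r_u,r_v\le2d$. Also $B(u,r_u)\subseteq B(v,r_u+d)$, so $r_v\le r_u+d$. By symmetry, $|r_u-r_v|\le d$.

The inequality $d\le r_u+r_v$ is clear if either radius is at least $d$. Otherwise $B(u,r_u)$ and $B(v,r_v)$ both lie in $U$, and each holds a strict majority of it. They therefore share a point $z$, and

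$$d\le y(u,z)+y(z,v)\le r_u+r_v.$$

In an ultrametric, $B(u,d)=B(v,d)=U$, so both radii are at most $d$. If both were smaller, the same witness would give $d\le\max\{y(u,z),y(z,v)\}<d$. ∎

*Proof of Theorem 1.* Each $y$ formed by Algorithm 1 is an ultrametric. If $v$ is a leaf, then $y$ matches every pair of $G(v,t_v)$ whose other end is a core. Such a pair has only one leaf, so it is counted once. By Fact 5, the output matches weight at least $\frac14\sum_vg_v$.

Now apply Lemma 6 to an optimal solution. Charge each pair it matches to $(v,\ell)$, where $\ell$ is the level from the lemma and $v$ is an endpoint with the larger radius.

For Max-UMVD, every pair charged to $(v,\ell)$ has length exactly $r^\ell_v$. These pairs weigh at most $g_v$ in total, so $\mathsf{OPT}\le\log n\cdot\sum_vg_v$.

For the tolerant problem, (1) places their lengths in $[r^\ell_v/2,\ 2(1+\varepsilon)r^\ell_v]$. This range is covered by $1+\lceil\log_{1+\varepsilon}4\rceil=O(1/\varepsilon)$ intervals of the form $[t,(1+\varepsilon)t]$. Hence $\mathsf{OPT}\le O(\varepsilon^{-1}\log n)\sum_vg_v$. ∎

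## 4 Exact Metric Agreement

This section proves Theorem 2. If a leaf keeps two different lengths, the two cores involved must be at least that difference apart. A short path through another leaf may force them to be closer. The following structure avoids this conflict.

**Definition 2 (Cells and packings).** Fix a split. A nonempty set $F$ of core–leaf pairs is a *cell* if any two pairs of $F$ at the same leaf differ in length by at most

$$W(F)=\min_{e\in F}x(e).$$

We call $W(F)$ its *width*. A *packing* is a union of cells on disjoint sets of points. The *size* of a cell or packing is its number of pairs.

A nonempty subset of a cell is a cell. Two pairs at the same leaf of a cell have lengths within a factor of two.

**Observation 7.** *Every packing is consistent.*

*Proof.* A cycle lies within one cell $F$. Let $e$ be a pair on the cycle, $e'$ the other cycle pair at the leaf of $e$, and $e''$ any third pair on the cycle. Then $x(e)\le x(e')+W(F)\le x(e')+x(e'')$. Apply Fact 4. ∎

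The proof has three steps. We show that packings are nearly optimal, find one large cell, and then collect cells greedily.

**Step 1: Packings are nearly optimal.**

**Lemma 8.** *For every consistent set $F$ and all nonnegative weights $w$, some split in $\mathcal S$ has a packing $F'\subseteq F$ with $w(F')\ge w(F)/\Lambda$.*

*Proof.* Take a metric agreeing with $x$ on $F$, and give each pair of $F$ a level using Lemma 6. Keep the level with the most weight, and write $r_v$ for its radii. Name the ends of each kept pair $u,v$ so that $r_u\le r_v$.

By Fact 5, some split makes $u$ a core and $v$ a leaf for at least a quarter of this weight. Keep only those pairs. They weigh at least $w(F)/(4\log n)$, so it suffices to divide them into $\lceil\log n\rceil+4$ packings.

*Pairs with $r_v<3r_u$.* Here $r_u>0$, and (1) gives

$$x(uv)/4<r_u\le r_v\le2x(uv).$$

Let $j=\lfloor\log x(uv)\rfloor$. For either endpoint $z$, we have $\lfloor\log r_z\rfloor-j\in\{-2,-1,0,1\}$.

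Divide these pairs into four classes by $j\bmod4$. Within a class, either endpoint determines $j$, so pairs with different $j$ share no point. Pairs with the same $j$ have lengths in $[2^j,2^{j+1})$ and form a cell. Each class is therefore a packing.

*Pairs with $r_v\ge3r_u$.* Give each core $u$ the key $r_u$ and each leaf $v$ the key $r_v/3$. Sort the points by key, putting cores first in ties. Number them in order with binary strings of length $\lceil\log n\rceil$. In each pair under consideration, the core precedes the leaf.

Classify these pairs by the length of the longest common prefix of their two strings. There are $\lceil\log n\rceil$ classes. Within a class, pairs with different common prefixes share no point.

Consider the pairs whose longest common prefix is $p$. Their cores begin with $p0$ and their leaves with $p1$. Let $\rho$ be the largest key of a point beginning with $p0$. Each of these pairs has $r_u\le\rho\le r_v/3$, so (1) gives

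$$2\rho\le r_v-\rho\le x(uv)\le r_v+\rho .$$

All their lengths are at least $2\rho$, and lengths at one leaf differ by at most $2\rho$. They form a cell, so each class is a packing. ∎

**Step 2: Finding one cell.** Fix a split and an unweighted graph $G$ of core–leaf pairs. A *$(k,m)$-cell* is a cell with at most $k$ cores and at most $m$ leaves, where $1\le k,m\le n$. For input lengths $s\ge W$, a *$W$-window* of the leaf $v$ is the set

$$\{u: uv\in G,\ s\le x(uv)\le s+W\}.$$

> **Algorithm 2: Finding a $(k,m)$-cell**
>
> For each input length $W$:
>
> 1. Partition the set of all cores into as few blocks of size at most $k$ as possible. Do the same, separately, for each $W$-window.
> 2. For each resulting block $K$, let every leaf choose a $W$-window with the largest intersection with $K$. Take the $m$ leaves with the largest intersections, or all leaves if there are fewer. Form the set of pairs joining these leaves to their intersections.
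>
> Return the largest set formed.

Every set formed has lengths at least $W$, and its lengths at a leaf differ by at most $W$. It is thus a $(k,m)$-cell if it is nonempty. The running time is polynomial.

**Lemma 9.** *If $G$ contains a $(k,m)$-cell of size $h$, then Algorithm 2 returns one of size at least $\frac h2\sqrt{\frac{h}{mn}}$.*

*Proof.* Let $F^*$ be the given cell, $W$ its width, and $z$ the size of the output. For each leaf $v$ of $F^*$, let $N_v$ be the $W$-window starting at the shortest length of $F^*$ at $v$. It contains all neighbors of $v$ in $F^*$. Sums over $v$ below range over the leaves of $F^*$.

Put $S=\sum_v|N_v|$, so that $S\ge h$. Since $F^*$ has at most $m$ leaves, every block $K$ tried for $W$ satisfies

$$\sum_v|N_v\cap K|\le z. \tag{2}$$

The set of all cores has at most $\lceil n/k\rceil\le2n/k$ blocks. Summing (2) over them gives

$$kS\le2nz. \tag{3}$$

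Write $\deg$ for degree in $F^*$. By (2), every block has $\sum_{u\in K}\deg(u)\le z$. The window $N_v$ has at most $1+|N_v|/k$ blocks, so

$$\sum_{u:\,uv\in F^*}\deg(u)\le z\,(1+|N_v|/k).$$

Sum this over $v$ and apply Cauchy–Schwarz to the at most $k$ cores of $F^*$:

$$\frac{h^2}{k}\le\sum_{\text{cores }u}\deg(u)^2\le z\Big(m+\frac Sk\Big).$$

Both $mk$ and $S$ are at least $h$, so $mk+S\le2mkS/h$. With (3), this yields

$$h^2\le z(mk+S)\le\frac{2zmkS}{h}\le\frac{4mnz^2}{h}.$$

Rearranging proves the lemma. ∎

**Step 3: Collecting cells.**

> **Algorithm 3: Greedy packing**
>
> 1. For each $1\le k,m\le n$, start from $G$ and repeat the following until no pair is left: run Algorithm 2, keep the returned cell, and delete its points.
> 2. Separately, form a forest by taking one pair at each non-isolated leaf of $G$.
> 3. Return the largest of these packings and the forest.

**Lemma 10.** *If $G$ contains a packing of size $Q$, then Algorithm 3 returns a consistent set of size at least $Q/(128L^{7.5}n^{1/3})$.*

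*Proof.* Consistency follows from Observation 7 and Fact 4.

Give each pair in the given packing a type $(D,D',Z)$ consisting of three powers of two. Its leaf has degree in $[D,2D)$ in the packing, its core has degree in $[D',2D')$, and its cell has size in $[Z,2Z)$. Some type has $Q'\ge Q/L^3$ pairs. Call these pairs *marked*.

If $D\le n^{1/3}$, the marked pairs touch at least $Q'/(2n^{1/3})$ leaves, and the forest is large enough.

Suppose $D>n^{1/3}$. Consider the run with

$$m=\min\{n,\lfloor2Z/D\rfloor\},\qquad k=\min\{n,\lfloor2Z/D'\rfloor\}.$$

At most $Q/Z$ of the given cells contain marked pairs, and the marked pairs in each form a $(k,m)$-cell. One round of the run deletes at most $2Dm+2D'k\le8Z$ marked pairs.

At the start of each of the first $\lceil Q'/(16Z)\rceil$ rounds, at least $Q'/2$ marked pairs therefore remain. Some given cell still has

$$h\ge\frac{Q'Z}{2Q}\ge\frac Z{2L^3}$$

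of them, and $h/m\ge D/(4L^3)$. By Lemma 9, the round collects at least

$$\frac{Z}{4L^3}\sqrt{\frac{D}{4L^3n}}\ \ge\ \frac{Z}{8L^{4.5}n^{1/3}}$$

pairs. Multiplying by $Q'/(16Z)$ completes the proof. ∎

*Proof of Theorem 2.* Let $w_{\max}>0$ be the largest weight. Since $\mathsf{OPT}\ge w_{\max}$, the pairs of weight below $w_{\max}/n^2$ together weigh at most $\mathsf{OPT}/2$. The other weights fall into $L$ classes of the form $(\omega/2,\omega]$.

For each class and each split in $\mathcal S$, run Algorithm 3 on the core–leaf pairs of that class. Take the heaviest output and extend it to a metric by Fact 4.

Some class $(\omega/2,\omega]$ contains at least $\mathsf{OPT}/(2L\omega)$ pairs of an optimal consistent set. Apply Lemma 8 to these pairs with unit weights, and then apply Lemma 10. The output has weight at least

$$\frac\omega2\cdot\frac{\mathsf{OPT}}{2L\omega}\cdot\frac1\Lambda\cdot\frac1{128L^{7.5}n^{1/3}}=\frac{\mathsf{OPT}}{512\,\Lambda L^{8.5}n^{1/3}} .$$

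Finally, $\Lambda L^{8.5}=O(\log^{11}n)$. ∎

## 5 Lower Bounds

This section proves Theorem 3. By Lemma 8, the soundness analysis only needs to consider packings.

A *Label Cover* instance has a bipartite multigraph $(A,B,E)$ without isolated vertices, alphabets $\Sigma$ and $\mathbb Z_R$, and a map $\pi_e:\Sigma\to\mathbb Z_R$ for each edge. A labeling $\lambda$ assigns labels in $\Sigma$ to $A$ and labels in $\mathbb Z_R$ to $B$. It satisfies $e=(a,b)$ if $\pi_e(\lambda(a))=\lambda(b)$.

The *value* $\eta$ is the largest fraction of edges satisfied by a labeling, and the *size* is $N=|E|+|\Sigma|+R$. Labeling $B$ at random shows that $\eta\ge1/R$.

**Proposition 11 (Known hardness of Label Cover).**

1. *(Dinur and Steurer [17].) For every constant $c>0$, it is NP-hard to distinguish $\eta=1$ from $\eta\le(\log N)^{-c}$.*
2. *(The PCP theorem [18] with parallel repetition [19].) For every constant $\varepsilon\in(0,1)$, no polynomial-time algorithm distinguishes $\eta=1$ from $\eta\le2^{-\log^{1-\varepsilon}N}$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\operatorname{polylog}n})$.*
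3. *The Projection Games Conjecture [20] implies that, for some constant $\gamma_0>0$, it is NP-hard to distinguish $\eta=1$ from $\eta\le N^{-\gamma_0}$.*

Our reduction has the following guarantee.

**Proposition 12.** *From a Label Cover instance of size $N$ and value $\eta$, one can compute in deterministic polynomial time a number $Y$ and an unweighted Max-MVD instance with $N\le n\le N^{O(1)}$ such that:*

- *if $\eta=1$, then $\mathsf{OPT}\ge Y/2$;*
- *in all cases, $\mathsf{OPT}\le(4\Lambda+1)\sqrt\eta\,Y$.*

The construction makes $R$ shifted copies of the Label Cover instance compete for the same points. Each copy needs its own range of widths, so different copies must use different cells. On average, a copy can then afford one label per vertex of $B$. An inner product assigns the different constraints to different pairs of points.

### 5.1 The Hard Instance

Choose a prime $q$ between $\max\{2,R,|E||\Sigma|\}$ and twice that number. Fix an injection $\kappa:E\times\Sigma\to\mathbb F_q$, and put

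$$T=q^6,\qquad Y=R|E|T^2/q.$$

> **Construction**
>
> 1. The *left points* are the triples $(a,c,t)\in A\times\{0,\dots,R-1\}\times\mathbb F_q^6$. We call $c$ the *group* of the point. The *right points* are the triples $(b,i,j)\in B\times\mathbb Z_R\times\mathbb F_q^6$. Give the right points distinct indices $\operatorname{id}(u)\in\{1,\dots,n\}$.
> 2. The pair joining $(a,c,t)$ and $(b,i,j)$ is a *test with label $p$* if some edge $e=(a,b)$ has
> $$\langle t,j\rangle=\kappa(e,p)\quad\text{and}\quad i\equiv\pi_e(p)+c\pmod R.$$
> Since $\kappa$ is injective, a test determines $e$ and $p$. Every other pair of points is a *filler*.
> 3. Form a list of symbols as follows. For $c=0,\dots,R-1$, append $\delta_c$, followed by one symbol $M_{v,p}$ for each left point $v$ of group $c$ and each $p\in\Sigma$. Then append $\delta_R$, followed by one symbol for each filler. Give the symbols the values $10n,(10n)^2,(10n)^3,\dots$ in this order.
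> 4. A test with left point $v$ of group $c$, right point $u$ and label $p$ has length $M_{v,p}+\delta_c\operatorname{id}(u)$. A filler has the value of its symbol as its length.

Here $n=(|A|+|B|)RT$, so $N\le n\le N^{O(1)}$. All lengths have polynomially many bits. Since $|A|+|B|\le2|E|$ and $\eta\ge1/q$,

$$n\le\frac{2q}{T}\,Y\le\frac Yq\le\sqrt\eta\,Y. \tag{4}$$

A test with left point $v$ and label $p$ has length in $[M_{v,p},1.1M_{v,p}]$. The construction therefore has three properties.

- **(L1)** Tests with different $(v,p)$ differ in length by a factor greater than two.
- **(L2)** Distinct tests with the same $(v,p)$, where $v$ has group $c$, differ in length by at least $\delta_c$ and at most $n\delta_c$.
- **(L3)** Every test whose left point has group $c$ has length in $[n\delta_c,\delta_{c+1})$.

### 5.2 The Analysis

**Lemma 13 (Completeness).** *If $\eta=1$, there is a packing of size at least $Y/2$.*

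*Proof.* Let $\lambda$ satisfy every edge. Make the left points leaves and the right points cores. Let $F_c$ consist of the tests at the points $(a,c,t)$ that have label $\lambda(a)$. By (L2) and (L3), $F_c$ is a cell.

The right points of $F_c$ have the form $(b,\lambda(b)+c,j)$. Hence the cells $F_0,\dots,F_{R-1}$ use disjoint sets of points.

For each group $c$, each edge $e=(a,b)$ and each $t\ne0$, there are $T/q$ vectors $j$ with $\langle t,j\rangle=\kappa(e,\lambda(a))$. These choices give distinct tests. The total size is at least $R|E|(T-1)T/q\ge Y/2$. ∎

**Lemma 14 (Soundness).** *For any split, every packing consisting of tests has size at most $4\sqrt\eta\,Y$.*

*Proof.* Discard each pair whose leaf has degree one in the packing. This removes at most $n$ pairs.

*The structure of the remaining pairs.* Two pairs at a remaining leaf have lengths within a factor of two. By (L1), they have the same left point and the same label. Distinct pairs share at most one point, so the leaf is that left point. Thus every remaining leaf is a left point and uses a single label.

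Suppose such a leaf has group $c$, and let $W$ be the width of its original cell. Then $W\ge\delta_c$ by (L2), and $W<\delta_{c+1}$ by (L3). All remaining leaves of one cell therefore have the same group. Let $U_c$ be the set of right points joined to remaining leaves of group $c$. The sets $U_c$ are pairwise disjoint, because the cells use disjoint sets of points.

Define

$$\alpha_{a,c}(p)=\tfrac1T\,\big|\{t:(a,c,t)\text{ is a remaining leaf with label }p\}\big|,$$

$$\beta_{b,c}(\sigma)=\tfrac1T\,\big|\{j:(b,\sigma+c,j)\in U_c\}\big|.$$

There are $RT$ right points for each $b$, so

$$\sum_p\alpha_{a,c}(p)\le1,\qquad\beta_{b,c}(\sigma)\le1,\qquad\sum_c\sum_\sigma\beta_{b,c}(\sigma)\le R. \tag{5}$$

*Counting the pairs.* For an edge $e=(a,b)$, let

$$\phi(c,e)=\sum_p\alpha_{a,c}(p)\,\beta_{b,c}(\pi_e(p)).$$

By (5), $\phi(c,e)\le1$. Apply the inner product bound (Fact 16 in Appendix A) once for each triple $(c,e,p)$. The number of remaining pairs is at most

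$$\frac{T^2}q\sum_{c,e}\phi(c,e)+R|E||\Sigma|\,T^{3/2}\ \le\ \frac{T^2}q\sum_{c,e}\phi(c,e)+\frac Yq, \tag{6}$$

where we used $|\Sigma|\le q$ and $\sqrt T=q^3$.

*Decoding a labeling.* Put $K=\eta^{-1/2}$. Call $(b,c)$ *crowded* if $\sum_\sigma\beta_{b,c}(\sigma)>K$. By (5), each $b$ is crowded for at most $R/K$ groups. The terms with $(b,c)$ crowded thus contribute at most $R|E|/K$ to $\sum_{c,e}\phi(c,e)$.

For the other terms, fix $c$ and label the vertices independently. Give $a$ the label $p$ with probability $\alpha_{a,c}(p)$. If $(b,c)$ is not crowded, give $b$ the label $\sigma$ with probability $\beta_{b,c}(\sigma)/K$. Assign all unused probability arbitrarily.

An edge $e=(a,b)$ with $(b,c)$ not crowded is satisfied with probability at least $\phi(c,e)/K$. No labeling satisfies more than $\eta|E|$ edges, so these terms sum to at most $K\eta|E|$ for this $c$. Altogether,

$$\sum_{c,e}\phi(c,e)\le R|E|\,(1/K+K\eta)=2\sqrt\eta\,R|E| .$$

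By (6) and (4), the packing has size at most $n+2\sqrt\eta\,Y+Y/q\le4\sqrt\eta\,Y$. ∎

*Proof of Proposition 12.* The first claim follows from Lemma 13 and Observation 7.

For the second, let $F$ be consistent. If a cycle contains a filler, its longest pair is a filler more than $n$ times as long as each of its other pairs. By Fact 4, $F$ contains no such cycle, so it has at most $n-1$ fillers.

The tests in $F$ form a consistent set. Lemma 8 with unit weights and Lemma 14 bound their number by $4\Lambda\sqrt\eta\,Y$. Adding the fillers and using (4) proves the claim. ∎

*Proof of Theorem 3.* Proposition 12 turns the Label Cover gap between value $1$ and value at most $\eta_0$ into a Max-MVD gap of

$$\Omega\big(\eta_0^{-1/2}/\log^2n\big),\qquad\text{where }\log n=\Theta(\log N).$$

Part 1 follows from Proposition 11(1) with exponent $2c+6$. Part 2 follows from Proposition 11(2) with $\varepsilon/2$ in place of $\varepsilon$. Part 3 follows from Proposition 11(3), since $n\le N^{O(1)}$. ∎

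**Remark 15.** Removing the conjecture from part 3 would also prove polynomial hardness for general binary constraint satisfaction (Max-2CSP). Fix a split. Let each core choose an input length $W$, and let each leaf choose two input lengths $W'\le s$. Declare a core–leaf pair $e$ satisfied if $W=W'$ and $s\le x(e)\le s+W$.

The satisfied pairs always form a packing, and every packing is satisfied by some assignment. By Lemma 8, an $\alpha$-approximation for weighted Max-2CSP with $n$ variables and alphabet size $n^4$ gives an $O(\alpha\log^2n)$-approximation for Max-MVD.

## A Technical Preliminaries

*Proof of Fact 4.* The cycle condition is necessary by the triangle inequality. If it holds, every pair of $F$ is a shortest path between its ends in the graph $(\mathcal X,F)$. Take shortest-path distances in this graph and truncate them at $\max_ex(e)$. The result is a finite metric that agrees with $x$ on $F$. ∎

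*Proof of Fact 5.* Identify the points with distinct vectors in $\mathbb F_2^b$, where $b=\lceil\log n\rceil$. For each $(\xi,\zeta)\in\mathbb F_2^b\times\mathbb F_2$, make $v$ a leaf exactly when $\langle\xi,v\rangle+\zeta=1$. This gives $2^{b+1}<4n$ splits. For $u\ne v$ and uniform $(\xi,\zeta)$, the bits assigned to $u$ and $v$ are independent and uniform. ∎

The last fact is a standard form of Lindsey's lemma.

**Fact 16 (Inner product bound).** *Let $q$ be prime, $T=q^6$, $I,J\subseteq\mathbb F_q^6$ and $\theta\in\mathbb F_q$. Then*

$$\big|\{(t,j)\in I\times J:\langle t,j\rangle=\theta\}\big|\le\frac{|I||J|}q+T^{3/2}.$$

*Proof.* Let $\chi$ be a nontrivial additive character of $\mathbb F_q$. The count equals

$$\frac1q\sum_{h\in\mathbb F_q}\chi(-h\theta)\sum_{t\in I,\,j\in J}\chi(h\langle t,j\rangle).$$

The term $h=0$ contributes $|I||J|/q$. For $h\ne0$, the $T\times T$ matrix with entries $\chi(h\langle t,j\rangle)$ has orthogonal rows of norm $\sqrt T$. The inner sum therefore has absolute value at most $\sqrt{T|I||J|}\le T^{3/2}$. There are $q-1$ such terms, each with a coefficient of absolute value $1/q$. ∎
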